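\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\w}{{\underline w}}
\newcommand{\ud}{{\underline d}}
\newcommand{\wdeg}{\deg_{\w}}
\newcommand{\eps}{\epsilon}
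\newcommand{\Ed}{\mathcal{E}_{\ud}}
\newcommand{\type}{(r\cdot\underline{1},d,k)}
\newcommand{\Gwa}{\mathcal{G}_{(C,\w),\alpha}}
\newcommand{\Gwat}{\tilde{\mathcal{G}}_{(C,\w),\alpha}}
\newcommand{\GwL}{\mathcal{G}_{(C,\w),L}}

\numberwithin{equation}{section}

\begin{document}

\title[Coherent systems for arbitrary polarizations]{Coherent systems with $k<r$ on nodal reducible curves with arbitrary polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(C,\w)$ be a polarized nodal reducible curve whose components are smooth of genus at least two, and let $0<k<r$. For every polarization, every degree and every $\alpha>0$ we decide whether $(\w,\alpha)$-semistable coherent systems of multitype $\type$ exist. We do the same for stable systems, outside an explicit finite set of values of $\alpha$. We then list all the irreducible components of the terminal moduli space and compute their dimensions.
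\end{abstract}

\maketitle

\section*{Introduction}

A coherent system of type $(r,d,k)$ on a curve consists of a sheaf $E$ of rank $r$ and degree $d$ together with a $k$-dimensional space $V$ of its sections. Its stability depends on a real parameter $\alpha$. This paper is about the existence of stable coherent systems with $0<k<r$ on nodal reducible curves, and about the components of their moduli spaces.
\vspace{2mm}

On a smooth curve of genus $g\geq 2$ the existence problem was solved in \cite{BGMMN}, building on \cite{BGN97,Mer,BG02}: $\alpha$-stable systems exist exactly when $0<\alpha<d/(r-k)$ and $k\leq d+(r-k)(g-1)$. If moreover $\alpha>(d-r)/(r-k)$, the moduli space is irreducible and its points are BGN extensions, that is, suitable extensions of a vector bundle by $V\otimes\OO$. Irreducible nodal curves are treated in \cite{Bho}.
\vspace{2mm}

On a reducible curve $C$ one also has to choose a polarization $\w$. The moduli spaces $\Gwa\type$ of stable systems with rank $r$ on each component were constructed in \cite{KN}. Brivio and Favale \cite[Theorem 4.1]{BF} studied the terminal one, $\GwL\type$, assuming that $\w$ is \emph{good} in the sense of \cite{BFPol} and that $d>0$. They gave a criterion for its non-emptiness and described the components which contain locally free sheaves. Whether there are other components is left open in \cite[Remark 4.3]{BF}. In \cite{BFBN} they used BGN extensions to construct components of Brill--Noether loci of small slope, for polarizations near the canonical one on certain curves of compact type.
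\vspace{2mm}

We work with the same curves as \cite{BF}, but we allow every polarization, every degree and every $\alpha>0$. The answer is governed by the numbers
$$\alpha_A=\frac{w_A\,d-r\wdeg(\OO_A)}{r-k\,w_A},$$
one for each subcurve $A\subseteq C$, where $w_A$ is the total weight of $A$. Notice that $\alpha_C=d/(r-k)$. Suppose that $\alpha\neq\alpha_A$ for all proper subcurves $A$. We prove that $\Gwa\type$ is non-empty if and only if
\begin{itemize}
\item either $\alpha<\alpha_A$ for some proper subcurve $A$,
\item or $\alpha<d/(r-k)$ and $k\leq d+(r-k)(p_a(C)-1)$, apart from an explicit exception in which $k=r-1$, $d=r-p_a(C)$ and $C$ has a separating node.
\end{itemize}
For semistable systems we obtain a criterion valid for all $\alpha>0$ (see Theorem \ref{THM:nonempty}). We do not decide the existence of stable systems at the finitely many excluded values, where the above criterion can fail (see Example \ref{EX:wall}).
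\vspace{2mm}

Our second result lists all the irreducible components of $\GwL\type$, again for any polarization (see Theorem \ref{THM:components}). There is a distinguished subcurve $B$ such that all the systems in this space are extensions by $V\otimes\OO_B$. The components correspond to the multidegrees satisfying explicit inequalities, and the general element of each of them is locally free. In particular, the additional components contemplated in \cite{BF} do not exist. If $B=C$, as happens for good polarizations, the components have the expected dimension, and the description holds as soon as $\alpha$ exceeds $(d-r)/(r-k)$ and the $\alpha_A$ with $A\neq C$. If $B\neq C$, every component has dimension larger than expected, and the dimensions may differ. We do not classify components for small $\alpha$ in general.
\vspace{2mm}

Section \ref{SEC:prelim} fixes the notation and recalls two results on smooth curves. In Section \ref{SEC:ext} we introduce extensions along a subcurve, and in Section \ref{SEC:stab} we study their stability. The main theorems are proved in Section \ref{SEC:main}, which ends with some examples. One of them shows that \cite[Theorem 4.1]{BF} needs a small correction when $r-k=1$ and the polarization is not general.

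\section{Notation and preliminary results}
\label{SEC:prelim}

\subsection{Subcurves and depth one sheaves}
Throughout, $C$ is a connected complex projective nodal curve with irreducible components $C_1,\dots,C_\gamma$, where $\gamma\geq2$ and each $C_i$ is smooth of genus $g_i\geq 2$. A polarization $\w$ is a vector of positive rational numbers $w_i$ with sum $1$.

A \emph{subcurve} $A$ is a non-empty union of components, possibly disconnected. We write $i\in A$ for $C_i\subseteq A$ and put $w_A=\sum_{i\in A}w_i$. The union of the remaining components is $A^c$, and $\Delta_A=A\cap A^c$. The dualizing sheaf $\omega_A$ is invertible. A node $p$ is \emph{separating} if $\Delta_D=\{p\}$ for some subcurve $D$; we call $D$ and $D^c$ its \emph{sides}.

A coherent sheaf $G$ has \emph{depth one} if it has no non-zero subsheaf with finite support. Its stalk at a node $p\in C_i\cap C_j$ is then a direct sum of copies of $\OO_{C,p}$, $\OO_{C_i,p}$ and $\OO_{C_j,p}$ (see \cite{Ses}). We write $\rk_iG$ for the generic rank of $G$ on $C_i$, and
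$$\wdeg(G)=\chi(G)-\chi(\OO_C)\sum_i w_i\rk_iG.$$
A subsheaf is \emph{saturated} if the quotient has depth one. We denote by $G^A$ the largest subsheaf of $G$ supported on $A$, and we put $G^\emptyset=0$. It is a saturated subsheaf and an $\OO_A$-module.

The following fact is well known. The proof uses the generalized parabolic bundles of \cite{Bho92}.

\begin{lemma}
\label{LEM:smoothing}
Let $G$ be a depth one sheaf on a subcurve $A$, with the same rank $s$ on all the components of $A$. Then $G$ is a flat limit of vector bundles on $A$.
\end{lemma}

\begin{proof}
At a node $p\in C_i\cap C_j$ of $A$, the stalk of $G$ is a sum of $s$ modules, each isomorphic to $\OO_{A,p}$ or to $\OO_{C_i,p}\oplus\OO_{C_j,p}$. Both are kernels of surjections $\OO_{C_i,p}\oplus\OO_{C_j,p}\to\bC$. Hence $G$ is the kernel of a surjection $\bigoplus_i G_i\to\bigoplus_p\bC^s_p$, where the $G_i$ are vector bundles of rank $s$ on the components. It is enough to deform the linear maps $G_i|_p\to\bC^s$ to isomorphisms.
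\end{proof}

\subsection{Coherent systems}
A \emph{coherent system} is a pair $(E,V)$ with $E$ of depth one and $V\subseteq H^0(E)$. A \emph{subsystem} is a pair $(E',U)$ with $E'\subseteq E$ and $U\subseteq V\cap H^0(E')$. It is \emph{proper} if it is neither $(0,0)$ nor $(E,V)$.

We fix integers $d$ and $0<k<r$, and a real number $\alpha>0$. We set
$$n=r-k,\qquad N=d+n(p_a(C)-1),$$
$$\beta_C(r,d,k)=r^2(p_a(C)-1)+1-k\big(k-d+r(p_a(C)-1)\big).$$
A coherent system has \emph{multitype} $\type$ if $\rk_iE=r$ for all $i$, $\wdeg E=d$ and $\dim V=k$. We express stability through the additive functions
$$\theta(G)=\chi(G)-\sum_i m_i\rk_iG,\qquad \theta(G,U)=\theta(G)+\alpha\dim U,$$
where $m_i=w_i\big(\frac{d+\alpha k}{r}+\chi(\OO_C)\big)$. A system of multitype $\type$ has $\theta(E,V)=0$. It is $(\w,\alpha)$-\emph{stable} if $\theta<0$ on all its proper subsystems, and $(\w,\alpha)$-\emph{semistable} if $\theta\leq0$ on them. We usually omit the prefix.

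These conditions are open. The corresponding moduli spaces are denoted by $\Gwa\type$ and $\Gwat\type$ (see \cite{KN}). Stability changes only when $\alpha$ meets a critical value, and a bounded interval contains finitely many of these \cite[Lemma 3.1]{BF}.

For a subcurve $A$ we define
\begin{equation}
\label{EQ:epsA}
\alpha_A=\frac{w_Ad-r\wdeg(\OO_A)}{r-kw_A},\qquad
\eps_A=-\theta(\OO_A)-\alpha=\Big(1-\frac{kw_A}{r}\Big)(\alpha_A-\alpha),
\end{equation}
and we put $\eps_\emptyset=-\alpha$. A section $s\in V$ with support $A$ generates a subsystem isomorphic to $(\OO_A,\bC)$. For $A'\subseteq A$, possibly empty, we have
\begin{equation}
\label{EQ:section}
\theta(\OO_A,\bC)=-\eps_A,\qquad \theta\big(\Ker(\OO_A\to\OO_{A'})\big)=\eps_{A'}-\eps_A .
\end{equation}

\subsection{General bundles on smooth curves}
Let $X$ be a smooth projective curve of genus $g\geq2$.

\begin{lemma}
\label{LEM:verystable}
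A general vector bundle $G$ on $X$ of rank $s$ and given degree is stable. For every subbundle $G'$ of rank $s'$, the Quot scheme of $G$ is smooth at $G/G'$, of dimension
$$s'\chi(G)-s\chi(G')-(g-1)s'(s-s')\geq0.$$
\end{lemma}

\begin{proof}
By \cite[Proposition 3.5]{Lau}, a general $G$ is stable and has no non-zero nilpotent map $G\to G\otimes\omega_X$. Hence $\Hom(G/G',G'\otimes\omega_X)=0$, that is, $\Ext^1(G',G/G')=0$. The dimension is then given by Riemann--Roch.
\end{proof}

\begin{theorem}[{\cite[Proposition 3.1, Lemma 3.2, Theorem 3.3(v)]{BGMMN}}]
\label{THM:smooth}
Let $e>0$ be an integer with $k\leq e+n(g-1)$, and let $\dim V=k$. Let $0\to V\otimes\OO_X\to E\to F\to0$ be a general extension of a general vector bundle $F$ of rank $n$ and degree $e$. Then $E$ is stable, and $(E,V)$ is $\alpha'$-stable for all $0<\alpha'<e/n$.
\end{theorem}

\section{BGN extensions along a subcurve}
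\label{SEC:ext}

In this section we fix a subcurve $B$, possibly equal to $C$, and we write $\eps=\eps_B$.

\begin{definition}
A coherent system $(E,V)$, of any multitype, is a {\bf $B$-extension} if its evaluation map induces an exact sequence
$$0\to V\otimes\OO_B\to E\to F\to0$$
with $F$ of depth one. The subcurve $B$ is {\bf admissible} if $\eps_B>0$ and $\eps_A<0$ for all $A\subsetneq B$.
\end{definition}

For a $B$-extension we have $E/E^B=F/F^B$, and $E^B$ is an extension of $F^B$ by $V\otimes\OO_B$. By Serre duality on $B$, its class is a linear map
$$\phi\colon H^0(F^B\otimes\omega_B)\to V.$$
The BGN extensions of \cite{BF} are the $C$-extensions with $\phi$ surjective. Given $G\subseteq F^B$ and $U\subseteq V$, some subsheaf $E'\subseteq E$ is an extension of $G$ by $U\otimes\OO_B$ if and only if
\begin{equation}
\label{EQ:lift}
\phi\big(H^0(G\otimes\omega_B)\big)\subseteq U .
\end{equation}
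In this case $\theta(E',U)=\theta(G)-\eps\dim U$.

\begin{lemma}
\label{LEM:isext}
Let $(E,V)$ be a coherent system such that $\theta\leq0$ on all its subsystems. If $\eps<1$ and every non-zero section in $V$ has support $B$, then $(E,V)$ is a $B$-extension.
\end{lemma}

\begin{proof}
For $0\neq s\in V$ the subsheaf $\OO_Bs$ is saturated. Otherwise its saturation, together with $s$, would have $\theta\geq1-\eps>0$.

If $V\otimes\OO_B\to E$ is not injective, its kernel has positive rank on a component of $B$. Then some $s\neq0$ vanishes at a smooth point of $C$ on that component, so $\OO_Bs$ is not saturated.

Suppose that the cokernel contains a skyscraper sheaf $\bC_x$. Its preimage in $E$ has depth one, so $x\in B$ and the preimage is a non-split extension on $B$. As $B$ is Gorenstein, its class is a non-zero vector $s\in\Ext^1_B(\bC_x,V\otimes\OO_B)\simeq V$. Thus $E$ contains an extension of $\bC_x$ by $\OO_Bs$, which is again impossible.
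\end{proof}

For $i\in B$ put $c_i=m_i+\deg(\omega_B|_{C_i})$. For a sheaf $G$ on $B$ put $c(G)=\sum_i c_i\rk_iG$, so that $\chi(G\otimes\omega_B)=\theta(G)+c(G)$, and define
\begin{equation}
\label{EQ:psi}
\psi(G)=\theta(G)-\eps\,\chi(G\otimes\omega_B)=(1-\eps)\theta(G)-\eps\, c(G).
\end{equation}

\begin{lemma}
\label{LEM:admissible}
Let $B$ be admissible and let $(E,V)$ be a $B$-extension. Then:
\begin{enumerate}[(a)]
\item $\theta(J)<-\eps$ for every non-zero subsheaf $J\subseteq\OO_B$, and $c_i>1$ for all $i\in B$;
\item every subsystem $(G,U)$ of $(V\otimes\OO_B,V)$ has $\theta(G,U)\leq-\eps\max_i\rk_iG$, and equality implies $G=U\otimes\OO_B$;
\item if $\eps<1$ and $G\subseteq F^B$, then $(E,V)$ has a subsystem $S$ with $\theta(S)\geq\psi(G)$, and either the inequality is strict or the image of $S$ in $F$ is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The saturation of $J$ is $\Ker(\OO_B\to\OO_A)$ for some $A\subsetneq B$, possibly empty, so \eqref{EQ:section} applies. For $J=\OO_B^{C_i}$ we have $J\otimes\omega_B=\omega_{C_i}$, whence $c_i=g_i-1-\theta(J)>1$.

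(b) A complete flag of $V/U$ induces a filtration of $G/(U\otimes\OO_B)$ whose quotients are subsheaves of $\OO_B$. At least $\max_i\rk_iG-\dim U$ of them are non-zero. We conclude by (a).

(c) By (a) and \eqref{EQ:psi}, $\psi(J)<0$ for $0\neq J\subseteq\OO_B$. Replacing $G$ by the kernel of a non-zero map $G\to\OO_B$ therefore increases $\psi$ strictly, and it lowers the rank. So we may assume $\Hom(G,\OO_B)=0$, that is, $h^1(G\otimes\omega_B)=0$. Then $U=\phi(H^0(G\otimes\omega_B))$ has dimension at most $\chi(G\otimes\omega_B)$, and \eqref{EQ:lift} gives the subsystem.
\end{proof}

We now put $B$-extensions in families. A \emph{multidegree} is a vector $\ud\in\Z^\gamma$ with sum $d$. For $i\in B$ let $b_i$ be the number of points of $\Delta_B$ on $C_i$. We denote by $\Ed$ the stack of $B$-extensions of multitype $\type$ such that $F^B$ is a vector bundle on $B$ with degrees $d_i-rb_i$, and $E/E^B$ is a vector bundle on $B^c$ with degrees $d_i$.

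\begin{proposition}
\label{PROP:family}
The following hold.
\begin{enumerate}[(a)]
\item The stack $\Ed$ is irreducible of dimension $\beta_C(r,d,k)-1-k\chi(E/E^B)$. The $B$-extensions with $E$ locally free of multidegree $\ud$ form a dense open substack of it.
\item Every $B$-extension of multitype $\type$ is a limit of members of some $\Ed$.
\end{enumerate}
\end{proposition}

\begin{proof}
The restriction modulo torsion of $E$ to $B$ lies between $E^B$ and $E^B(\Delta_B)$. Hence $E$ is determined by $E^B$, $E/E^B$ and linear maps $h_p\colon (E/E^B)|_p\to E^B(\Delta_B)|_p$ for $p\in\Delta_B$. Namely, it is the sheaf of pairs $(x,y)\in E^B(\Delta_B)\oplus E/E^B$ with $x(p)=h_p(y(p))$. The maps $h_p$ are arbitrary, and $E$ is locally free at $p$ exactly when $h_p$ is invertible. Moreover, the extension $E^B$ splits locally, so $E^B$ is locally free on $B$ if and only if $F^B$ is \cite[Proposition 2.2]{BF}.

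(a) Vector bundles of given rank and multidegree on a nodal curve form a smooth irreducible stack, because they are obtained by glueing bundles on the components. The choice of the extension and of the $h_p$ defines a vector bundle stack over the stack of pairs $(F^B,E/E^B)$, and $\Ed$ is its quotient by $\GL(V)$. So $\Ed$ is irreducible, of dimension
$$-n^2\chi(\OO_B)-r^2\chi(\OO_{B^c})+k\chi(F^B\otimes\omega_B)+r^2\#\Delta_B-k^2 .$$
Since $\chi(F^B\otimes\omega_B)=\chi(E^B)-(r+n)\chi(\OO_B)$, this equals $-r^2\chi(\OO_C)+k\chi(E^B)-k^2$, as claimed.

(b) By Lemma \ref{LEM:smoothing} we can deform $F^B$ and $E/E^B$ to vector bundles on $B$ and $B^c$, over a smooth pointed affine curve. Since $\Ext^2_B(F^B,\OO_B)=0$, the relative $\Ext^1$ with values in $\OO_B$ commutes with base change. Thus the class of $E^B$ extends to the family, and so do the maps $h_p$.
\end{proof}

Let $(E,V)\in\Ed$ with $E$ locally free. Then $F$ fits into an exact sequence
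$$0\to F\to\bigoplus_iF_i\to\bigoplus_pT_p\to0,$$
where $p$ runs over the nodes of $C$. For $i\in B$ the bundle $F_i$ has rank $n_i=n$ and degree $d_i-kb_i$. For $i\notin B$ it has rank $n_i=r$ and degree $d_i$. The space $T_p$ has dimension $s_p=n$ if $p\in B$ and $s_p=r$ otherwise. The maps $f_{p,i}\colon F_i|_p\to T_p$ are surjective for both branches at $p$. Therefore
\begin{equation}
\label{EQ:FA}
\theta(F^A)=\sum_{i\in A}\big(\chi(F_i)-m_in_i\big)-\sum_{p\in A}s_p ,\qquad \theta(F)=\eps k .
\end{equation}

We put $\nu_A=\infty$ if $A$ contains a component of $B^c$ which meets $B$. Otherwise $A\cap B$ is a union of connected components of $A$, and we put
\begin{equation}
\label{EQ:nu}
\nu_A=\chi(F^{A\cap B}\otimes\omega_B)=\sum_{i\in A\cap B}(d_i-rb_i)-n\chi(\OO_{A\cap B}).
\end{equation}
The numbers $\theta(F^A)$ and $\nu_A$ depend on $(E,V)$ only through $\ud$. Note that $\nu_C=N$ if $B=C$, while $\nu_C=\infty$ if $B\neq C$.

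\begin{lemma}
\label{LEM:lifting}
Let $(E,V)\in\Ed$ be general and let $E'\subseteq E$ be a subsheaf. Put $G=E'\cap(V\otimes\OO_B)$ and $a=\max_i\rk_iG$. Let $F'$ be the image of $E'$ in $F$, and let $\ell$ be the colength of $F'$ in its saturation.
\begin{enumerate}[(a)]
\item If $C_j\subseteq B^c$ meets $B$, then $a+\ell\geq\rk_jF'-n$.
\item If $G=U\otimes\OO_B$ with $U\subseteq V$, and $F'=F^A$, then $\dim U\geq\min\{k,\nu_A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p\in C_i\cap C_j$ with $i\in B$. Put $R=\OO_{C,p}$, and let $x\in R$ be an equation of $C_j$. We can write $E_p=R^k\oplus R^n$ so that $V\otimes\OO_B$ has stalk $xR^k$. Then $F_p=(R/x)^k\oplus R^n$. The saturation of $F'$ meets $(R/x)^k$ in a direct summand $M$ of $(R/x)^k$, of rank at least $\rk_jF'-n$.

An element of $F'_p\cap M$ lifts to some $z\in E'_p\cap R^k$, and $xz\in G_p$. So its value at $p$ lies in the fibre of the subbundle of $V\otimes\OO_{C_i}$ spanned by $G$, which has dimension at most $a$. Hence $M/(F'_p\cap M)$ has length at least $\rk M-a$, and this length is at most $\ell$.

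(b) If $\nu_A=\infty$, then (a) gives $\dim U\geq k$. Otherwise $U$ contains $\phi(H^0(F^{A\cap B}\otimes\omega_B))$ by \eqref{EQ:lift}. As $\phi$ is general, this space has dimension $\min\{k,h^0(F^{A\cap B}\otimes\omega_B)\}\geq\min\{k,\nu_A\}$.
\end{proof}

The next lemma compares an arbitrary subsheaf of $F$ with the subsheaves $F^A$, in the spirit of \cite{Tei}. For $F'\subseteq F$ and $0\leq\tau<1$ we set
$$n_i'=\rk_iF',\qquad n_i''=n_i-n_i',\qquad t_i=\frac{n_i'}{n_i},\qquad A_\tau=\bigcup_{t_i>\tau}C_i,$$
and we define
$$\sigma(F')=\int_0^1\theta(F^{A_\tau})\,d\tau-\theta(F').$$

\begin{lemma}
\label{LEM:sigma}
Let $(E,V)\in\Ed$ be general and let $F'\subseteq F$ be a saturated subsheaf.
\begin{enumerate}[(a)]
\item We have $\sigma(F')\geq\sum_in_i'n_i''/n_i$.
\item If $B=C$, the saturated subsheaves of $F$ with the same ranks and Euler characteristic as $F'$ form a family of dimension at most $n\sigma(F')-\sum_in_i'n_i''$.
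\end{enumerate}
\end{lemma}

\begin{proof}
Number the components so that $t_1\geq\dots\geq t_\gamma$. Put $D_i=C_1\cup\dots\cup C_i$ and $G_i=F^{D_i}/F^{D_{i-1}}$. Then $G_i\subseteq F_i$ is the common kernel of the maps $f_{p,i}$ at the nodes joining $C_i$ to later components. It is a general elementary transformation of a general bundle, so it is general. Summation by parts gives $\sum_it_i\theta(G_i)=\int_0^1\theta(F^{A_\tau})\,d\tau$.

The induced filtration of $F'$ has quotients $G_i'\subseteq G_i$ of rank $n_i'$. Let $q_i\geq0$ be the dimension of the Quot scheme of $G_i$ at the point given by the saturation of $G_i'$. By Lemma \ref{LEM:verystable},
$$\theta(G_i')\leq t_i\theta(G_i)-\frac{q_i+n_i'n_i''}{n_i},\qquad\text{so}\qquad \sigma(F')\geq\sum_i\frac{q_i+n_i'n_i''}{n_i}.$$
This proves (a). It also proves (b), since $F'$ is determined by the saturations of the $G_i'$, which depend on $\sum_iq_i$ parameters.
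\end{proof}

We shall choose multidegrees by means of fractional orientations of the dual graph, as is customary for compactified Jacobians (see \cite{OS}).

\begin{lemma}
\label{LEM:multidegree}
Let $\kappa_1,\dots,\kappa_\gamma$ be real numbers with sum $\eps k$. There are a multidegree $\ud$ and numbers $u_{p,i}\geq0$, with $u_{p,i}+u_{p,j}=1$ for each node $p\in C_i\cap C_j$, such that
\begin{equation}
\label{EQ:orientation}
\chi(F_i)=m_in_i+\kappa_i+\sum_{p\in C_i}s_pu_{p,i}
\end{equation}
and $\theta(F^A)\leq\kappa_A:=\sum_{i\in A}\kappa_i$ for every subcurve $A$. Moreover, if equality holds for a proper subcurve $A$, then $C_1\not\subseteq A$, and every $p\in\Delta_A$ is a separating node with $s_p=1$ whose sides $D$ satisfy $\sum_{i\in D}(m_in_i+\kappa_i)\in\Z$.
\end{lemma}

\begin{proof}
The numbers $y_i=m_in_i+\kappa_i$ add up to the integer $d+r\chi(\OO_C)-k\chi(\OO_B)$. As $C$ is connected, there are $x_{p,i}\in\R/\Z$ with $x_{p,i}+x_{p,j}=0$ at each node and $y_i+\sum_px_{p,i}=0$ for each $i$. After adding general real multiples of cycles of the dual graph, we may assume $x_{p,i}\neq0$ at all non-separating nodes. At a separating node, $x_{p,i}=0$ if and only if $\sum_{i\in D}y_i\in\Z$.

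Choose $u_{p,i},u_{p,j}\in(0,1)$ with sum $1$ and $s_pu_{p,i}\equiv x_{p,i}$. This is possible unless $s_p=1$ and $x_{p,i}=0$. In that case give the value $0$ to the branch on the side of $C_1$, and the value $1$ to the other branch. Now \eqref{EQ:orientation} defines a multidegree, and \eqref{EQ:FA} becomes
$$\theta(F^A)=\kappa_A-\sum_{p\in\Delta_A}s_pu_{p,j(p)},$$
where $C_{j(p)}$ is the branch at $p$ outside $A$. If $C_1\subseteq A\neq C$, a shortest path from $C_1$ to $A^c$ in the dual graph ends with a node $p$ such that $u_{p,j(p)}>0$. The assertions follow.
\end{proof}

\section{Stability of $B$-extensions}
\label{SEC:stab}

In this section $B$ is admissible and $\eps=\eps_B$. We first assume $\eps<1$ and relate stability to the following condition on the multidegree:
\begin{equation}
\label{EQ:star}
\theta(F^A)<\eps\min\{k,\nu_A\}\qquad\text{for every proper subcurve }A\subset C. \tag{$\star$}
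\end{equation}

\begin{lemma}
\label{LEM:necessary}
Let $\eps<1$. If $\Ed$ has a stable member, then \eqref{EQ:star} holds. If $B=C$ and there is a semistable $C$-extension of multitype $\type$, then $k\leq N$.
\end{lemma}

\begin{proof}
By openness we can take a stable member with $E$ locally free. The preimage of $F^A$, together with $V$, is a proper subsystem, so $\theta(F^A)<\eps k$.

If $\nu_A$ is finite, write $A=A'\sqcup A''$ with $A'\subseteq B$ and $A''$ disjoint from $B$. Then $\theta(F^A)-\eps\nu_A=\psi(F^{A'})+\theta(E^{A''})$. The first term is negative if $A'\neq\emptyset$, by Lemma \ref{LEM:admissible}(c). The second is negative if $A''\neq\emptyset$. This gives \eqref{EQ:star}.

For the last assertion, Lemma \ref{LEM:admissible}(c) gives $0\geq\psi(F)=\eps(k-N)$.
\end{proof}

\begin{proposition}
\label{PROP:sufficient}
Assume that either $B=C$, $\eps<1$ and $k\leq N$, or $B\neq C$ and $\eps<\frac1{2k}$. If \eqref{EQ:star} holds, the general member of $\Ed$ is stable. If \eqref{EQ:star} holds with weak inequalities, it is semistable.
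\end{proposition}

\begin{proof}
Let $(E,V)\in\Ed$ be general and let $M\geq0$ be the maximum of $\theta$ on its subsystems. Take any subsystem $S=(E',U)$ with $\theta(S)=M$, and put $k'=\dim U$. Then $E'$ is saturated, $U=V\cap H^0(E')$, and $\theta\leq0$ on all the subsystems of $Q=(E/E',V/U)$.

The sections in $V/U$ are supported in $B$. By \eqref{EQ:section} and admissibility, the non-zero ones have support exactly $B$. So $Q$ is a $B$-extension, by Lemma \ref{LEM:isext}. It follows that $E'$ is an extension of a saturated subsheaf $F'\subseteq F$ by $U\otimes\OO_B$, and that $E/E'$ is an extension of $F''=F/F'$ by $(V/U)\otimes\OO_B$. In particular $\theta(F')=M+\eps k'\geq0$.

We claim that $n_i'n_i''=0$ for all $i$, that is, $F'=F^A$ for some $A$, possibly empty. This implies the statement. Indeed, if $A=\emptyset$ then $M=-\eps k'$, so $S=0$. If $A=C$ then $U=V$ by Lemma \ref{LEM:lifting}(b), so $S=(E,V)$. In the remaining cases the same lemma gives $M\leq\theta(F^A)-\eps\min\{k,\nu_A\}$. This is impossible under \eqref{EQ:star}, and it forces $M=0$ under the weak inequalities.
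\vspace{2mm}

{\bf Case (a)}: $B\neq C$. Since $\theta(F^A)\leq\eps k$ for all $A$ and $\theta(F')\geq0$, we have $\sigma(F')\leq\eps k<1/2$. A non-zero term $n_i'n_i''/n_i$ is at least $1/2$, so Lemma \ref{LEM:sigma}(a) proves the claim.
\vspace{2mm}

{\bf Case (b)}: $B=C$. By \eqref{EQ:lift} and maximality, $U=\phi(H^0(F'\otimes\omega_C))$. Put
$$x=h^0(F'\otimes\omega_C)-k',\qquad y=(1-\eps)(k-k').$$
For a fixed $F'$, the maps $\phi$ having rank $k'$ on $H^0(F'\otimes\omega_C)$ form a locus of codimension $x(k-k')$. The subsheaves of $F$ with $\theta\geq0$ have finitely many numerical types. As $\phi$ is general, Lemma \ref{LEM:sigma}(b) yields
\begin{equation}
\label{EQ:count}
x(k-k')\leq n\sigma(F')-\sum_in_i'n_i''.
\end{equation}

We now bound $\sigma(F')$ by using the maximality of $S$. For any $A$, put $P_A=(F'')^A$ and $R_A=F'/(F')^A$. The sheaf $F^A/(F')^A$ has finite colength in $P_A$, so
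\begin{equation}
\label{EQ:PR}
\theta(F^A)-\theta(F')\leq\theta(P_A)-\theta(R_A).
\end{equation}
The preimage of $P_A$ in $E/E'$, together with $V/U$, is a subsystem of $Q$. Hence $\theta(P_A)\leq\eps(k-k')$. Lemma \ref{LEM:admissible}(c), applied to $Q$, gives $\psi(P_A)\leq0$. Together these say that
\begin{equation}
\label{EQ:P}
(1-\eps)\theta(P_A)\leq\eps\min\{y,c(P_A)\}.
\end{equation}
The kernel of $E'\to R_A$, together with $U$, is a subsystem of $(E,V)$. Hence $\theta(R_A)\geq0$. Lemma \ref{LEM:admissible}(c) also gives
$$\psi((F')^A)\leq M=\theta(F')-\eps k'\leq\psi(F')+\eps x,$$
so $\psi(R_A)\geq-\eps x$. Together these say that
\begin{equation}
\label{EQ:R}
(1-\eps)\theta(R_A)\geq\eps\big(c(R_A)-\min\{x,c(R_A)\}\big).
\end{equation}

Number the components so that $t_1\geq\dots\geq t_\gamma$. Define $y_i$ and $x_i$ by requiring that, for all $j$,
$$\sum_{i\leq j}y_i=\min\Big\{y,\sum_{i\leq j}c_in_i''\Big\},\qquad \sum_{i\geq j}x_i=\min\Big\{x,\sum_{i\geq j}c_in_i'\Big\}.$$
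Then $0\leq y_i\leq c_in_i''$, $0\leq x_i\leq c_in_i'$, $\sum y_i\leq y$ and $\sum x_i\leq x$. For $A=A_\tau$, the minima in \eqref{EQ:P} and \eqref{EQ:R} equal $\sum_{i\in A}y_i$ and $\sum_{i\notin A}x_i$ respectively. We insert these two bounds in \eqref{EQ:PR}, integrate over $\tau$ and multiply by $n$:
$$(1-\eps)\,n\sigma(F')\leq\eps\sum_i\big(n_i'y_i+n_i''x_i-c_in_i'n_i''\big)\leq\eps\sum_i\frac{x_iy_i}{c_i}\leq xy .$$
The second inequality holds because $(c_in_i'-x_i)(c_in_i''-y_i)\geq0$, and the third because $c_i>1>\eps$. Thus $n\sigma(F')\leq x(k-k')$, and the claim follows from \eqref{EQ:count}.
\end{proof}

Our next aim is to show that stable $B$-extensions always exist if $B\neq C$ or $\eps\geq1$. When $\eps\geq1$, Lemma \ref{LEM:isext} is not available. We use instead Theorem \ref{THM:smooth} on one component, together with a degeneration of the glueing maps.

\begin{lemma}
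\label{LEM:glueing}
Assume $\eps\geq1$ and $C_1\subseteq B$. Let $\ud$ be given by Lemma \ref{LEM:multidegree}, with $\kappa_1=\eps k$ and $\kappa_i=0$ for $i\neq1$. Then the general member of $\Ed$ has no subsystem $(E',U)$ with $\theta(E',U)\geq0$ and $0<\rk_1E'<r$.
\end{lemma}

\begin{proof}
The condition is open, by properness of relative Quot schemes and Grassmannians. So it is enough to construct one such member. We call a node \emph{inner} if both its branches lie in $B$.
\vspace{2mm}

{\bf Step 1: weights.} For every subcurve $A\subseteq B$, Lemma \ref{LEM:admissible}(a) gives
$$\sum_{i\in A}\Big(\theta(\OO_{C_i})+\frac{\kappa_i}{k}\Big)-\#\{\text{inner nodes lying on }A\}=\theta(\OO_B^A)+\frac{\kappa_A}{k}<0 .$$
Let each inner node supply one unit, to be shared between its two branches, and let $C_i\subseteq B$ demand $\theta(\OO_{C_i})+\kappa_i/k$. By the supply--demand theorem \cite{Gale}, all demands can be met provided that no set of components demands more than the supply adjacent to it. We have just checked this. So there are $v_{p,i}\geq0$, with $v_{p,i}+v_{p,j}=1$ at inner nodes and $v_{p,i}=0$ at the other nodes, such that
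$$\eta_i:=\sum_{p\in C_i}v_{p,i}-\theta(\OO_{C_i})-\frac{\kappa_i}{k}\geq0\qquad\text{for } i\in B .$$
Put $\eta_i=0$ for $i\notin B$. Then $\sum_i\eta_i=-\theta(\OO_B)-\eps=\alpha$.
\vspace{2mm}

{\bf Step 2: bundles on the components.} Take general bundles $F_i$, with the ranks and degrees prescribed by $\ud$, and general surjections $f_{p,i}\colon F_i|_p\to T_p$. For $i\notin B$ put $E_i=F_i$. For $i\in B$ we choose an extension $E_i$ of $F_i$ by $V\otimes\OO_{C_i}$, with retractions $\pi_{p,i}\colon E_i|_p\to V$ at the nodes. If $i\neq1$ we take the direct sum, with its projections. If $i=1$ we take the extension and the retractions defined by a general class in $\Ext^1(F_1,V\otimes\OO_{C_1}(-\Delta_{C_1}))$. We regard $f_{p,i}$ as a map on $E_i|_p$.

Let $H\subseteq E_i$ be a subsheaf and $U\subseteq V$ a subspace, with $U\subseteq H^0(H)$ if $i\in B$. Writing $z^+=\max\{z,0\}$, we define
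\begin{align*}
\lambda_{p,i}(H)&=\min\{u_{p,i},v_{p,i}\}\rk H+(v_{p,i}-u_{p,i})^+\dim\pi_{p,i}(H)+(u_{p,i}-v_{p,i})^+\dim f_{p,i}(H),\\
\theta_i(H,U)&=\theta(H)-\sum_{p\in C_i}\lambda_{p,i}(H)+\eta_i\dim U .
\end{align*}
For $i\notin B$ the term with $\pi_{p,i}$ has coefficient zero and is omitted. We claim that
\begin{equation}
\label{EQ:local}
\theta_i(H,U)\leq0,\quad\text{with strict inequality if } i=1 \text{ and } 0<\rk H<r .
\end{equation}

We prove this by writing $\theta_i$ as an average. Let $p_1,p_2,\dots$ be the nodes on $C_i$, and let $\Sigma_l$ be the sum of the first $l$ differences $v_{p,i}-u_{p,i}$. For $\xi\in[0,1)$ put
$$z_{p_l}=\lfloor\xi+\Sigma_l\rfloor-\lfloor\xi+\Sigma_{l-1}\rfloor ,$$
and denote the average over $\xi$ by $\langle\,\cdot\,\rangle$. Each $z_p$ is either $0$ or the sign of $v_{p,i}-u_{p,i}$, and $\langle z_p\rangle=v_{p,i}-u_{p,i}$. Moreover, $\sum_pz_p$ differs from its average by less than $1$.

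Let $E^\xi\subseteq E_i$ be the common kernel of the $\pi_{p,i}$ with $z_p=1$ and of the $f_{p,i}$ with $z_p=-1$. With $m'=m_i+\sum_p\min\{u_{p,i},v_{p,i}\}$ we have
$$\theta_i(H,U)=\langle\chi(H\cap E^\xi)\rangle-m'\rk H+\eta_i\dim U .$$
Let $F^\xi\subseteq F_i$ be the common kernel of the $f_{p,i}$ with $z_p=-1$; it is a general bundle. If $i\notin B$ then $E^\xi=F^\xi$. If $i\in B$ then $E^\xi$ is an extension of $F^\xi$ by $V\otimes L^\xi$, where $L^\xi=\OO_{C_i}(-\sum_{z_p=1}p)$. From \eqref{EQ:orientation} and the definition of $\eta_i$ we get
\begin{equation}
\label{EQ:averages}
\langle\chi(F^\xi)\rangle=m'n_i+\kappa_i,\qquad \langle\chi(L^\xi)\rangle=m'-\eta_i-\frac{\kappa_i}{k}\quad(\text{the latter for } i\in B).
\end{equation}

For $i\notin B$, \eqref{EQ:local} follows from the stability of $F^\xi$. For $i\in B$ with $i\neq1$, let $a$ be the rank of $H\cap(V\otimes\OO_{C_i})$, so that $a\geq\dim U$. Semistability of $V\otimes L^\xi$ and of $F^\xi$ gives $\theta_i(H,U)\leq\eta_i(\dim U-a)\leq0$.

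Let $i=1$. The natural map $\Ext^1(F_1,V\otimes\OO_{C_1}(-\Delta_{C_1}))\to\Ext^1(F^\xi,V\otimes L^\xi)$ is surjective. Hence $E^\xi\otimes(L^\xi)^{-1}$ is a general extension of a general bundle by $V\otimes\OO_{C_1}$. Its degree is $e^\xi=\deg F_1+n\sum_pz_p$, which by \eqref{EQ:averages} has average $e=\eps r+n\eta_1$. Since $\eps\geq1$, we have $e^\xi>e-n\geq k$, so Theorem \ref{THM:smooth} applies. The number $\alpha^\xi=\eta_1e^\xi/e$ lies in $[0,e^\xi/n)$. Therefore
$$\chi(H\cap E^\xi)+\alpha^\xi\dim U\leq\frac{\rk H}{r}\big(\chi(E^\xi)+\alpha^\xi k\big),$$
with strict inequality if $0<\rk H<r$. We have $\langle\alpha^\xi\rangle=\eta_1$, and by \eqref{EQ:averages} the right-hand side has average $m'\rk H$. This proves \eqref{EQ:local}.
\vspace{2mm}

{\bf Step 3: glueing.} At each inner node $p\in C_i\cap C_j$, name the branches so that $v_{p,i}\geq u_{p,i}$. For $\zeta\in\bC^*$ consider the map
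$$E_i|_p\oplus E_j|_p\to V\oplus T_p,\qquad (x_i,x_j)\mapsto\big(\pi_{p,i}x_i-\pi_{p,j}x_j,\ \zeta^2f_{p,i}x_i-f_{p,j}x_j\big).$$
At the other nodes consider the map $(x_i,x_j)\mapsto f_{p,i}x_i-f_{p,j}x_j$. Let $E_\zeta\subseteq\bigoplus_iE_i$ be the common kernel of these glueing maps. Then $(E_\zeta,V)$ belongs to $\Ed$.

Suppose that every $(E_\zeta,V)$ has a subsystem $(E',U)$ as in the statement. Let $H_i\subseteq E_i$ be the subbundle spanned by $E'$, and let $\rho_p$ be the rank of the glueing map on $H_i|_p\oplus H_j|_p$. At inner nodes $\rho_p\geq\max\{\rk H_i,\rk H_j\}$, and
\begin{equation}
\label{EQ:bad}
0\leq\theta(E',U)\leq\sum_i\theta(H_i)-\sum_p\rho_p+\alpha\dim U .
\end{equation}
The degrees of the $H_i$ are bounded above. So \eqref{EQ:bad} leaves finitely many possibilities for $\dim U$, the $\rho_p$, and the ranks and degrees of the $H_i$. Fix one which occurs for infinitely many $\zeta$.

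At an inner node, after rescaling $x_j$ and the second coordinate, we see that $\rho_p$ is also the rank on $H_i|_p\oplus H_j|_p$ of
$$(x_i,x_j)\mapsto\big(\pi_{p,i}x_i-\zeta\pi_{p,j}x_j,\ \zeta f_{p,i}x_i-f_{p,j}x_j\big).$$
Quot schemes and Grassmannians are projective, and upper bounds on ranks are closed conditions, so we can specialize to $\zeta=0$. We obtain subsheaves $H_i$ and a subspace $U$ with the same numerical invariants, and with $U\subseteq H^0(H_i)$ for $i\in B$. They satisfy
\begin{align*}
\rho_p&\geq\max\{\rk H_i,\ \rk H_j,\ \dim\pi_{p,i}(H_i)+\dim f_{p,j}(H_j)\}&&\text{at inner nodes},\\
\rho_p&\geq\max\{\dim f_{p,i}(H_i),\ \dim f_{p,j}(H_j)\}&&\text{at the other nodes}.
\end{align*}
Take the convex combination of these lower bounds, with coefficients $u_{p,i}$, $v_{p,j}$, $v_{p,i}-u_{p,i}$ in the first line and $u_{p,i}$, $u_{p,j}$ in the second. In both cases we get $\rho_p\geq\lambda_{p,i}(H_i)+\lambda_{p,j}(H_j)$. So the right-hand side of \eqref{EQ:bad} is at most $\sum_i\theta_i(H_i,U)$. This is negative by \eqref{EQ:local}, a contradiction.
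\end{proof}

\begin{proposition}
\label{PROP:existence}
If $B\neq C$ or $\eps\geq1$, there is a multidegree $\ud$ such that the general member of $\Ed$ is stable.
\end{proposition}

\begin{proof}
If $\eps\geq1$, let $C_1$ be a component of $B$. If $\eps<1$, let $C_1$ be a component of $B^c$ which meets $B$. Choose $\ud$ by Lemma \ref{LEM:multidegree}, with $\kappa_1=\eps k$ and $\kappa_i=0$ for $i\neq1$.

Let $(E,V)\in\Ed$ be general and let $(E',U)$ be a subsystem with $\theta(E',U)\geq0$. Define $G$, $a$, $F'$ and $\ell$ as in Lemma \ref{LEM:lifting}. Lemmas \ref{LEM:admissible}(b), \ref{LEM:sigma}(a) and \ref{LEM:multidegree} give
\begin{equation}
\label{EQ:chain}
0\leq\theta(G,U)+\theta(F')\leq\eps(kt_1-a)-\ell-\sum_in_it_i(1-t_i).
\end{equation}

We claim that $a\geq kt_1$. If $\eps\geq1$, Lemma \ref{LEM:glueing} shows that $\rk_1E'$ is $0$ or $r$, so that $t_1=0$ or $a=k$. If $\eps<1$, then $n_1=r$, and Lemma \ref{LEM:lifting}(a) gives
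$$a+\ell\geq\max\{0,rt_1-n\}\geq t_1(rt_1-n)=kt_1-rt_1(1-t_1).$$
So the right-hand side of \eqref{EQ:chain} is at most $-(1-\eps)(\ell+rt_1(1-t_1))$. It follows that $\ell=t_1(1-t_1)=0$, and then $a\geq kt_1$.

By the claim, all the inequalities used in \eqref{EQ:chain} are equalities. Thus $G=U\otimes\OO_B$, $\dim U=kt_1$ and $F'=F^A$, where $\theta(F^A)=\kappa_A$. If $t_1=1$, Lemma \ref{LEM:multidegree} gives $A=C$, so $(E',U)=(E,V)$.

Suppose that $t_1=0$ and $A\neq\emptyset$. Then $U=0$, so $\nu_A\leq0$ by Lemma \ref{LEM:lifting}(b). In particular $A=A'\sqcup A''$, with $A'\subseteq B$ and $A''$ disjoint from $B$. The nodes in $\Delta_A$ have $s_p=1<r$, so they lie on $B$; hence $A'\neq\emptyset$. The numbers $\theta(F^{A'})$ and $\theta(F^{A''})$ are non-positive and have sum $0$, so both vanish. But then $\nu_A=c(F^{A'})>0$, a contradiction. Hence $t_1=0$ forces $(E',U)=(0,0)$, and $(E,V)$ is stable.
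\end{proof}

\section{On the moduli spaces $\Gwa\type$}
\label{SEC:main}

Recall that $n=r-k$ and $N=d+n(p_a(C)-1)$. The inequality $k\leq N$ is equivalent to the bound $k\leq\frac{d+r(p_a(C)-1)}{p_a(C)}$ of \cite{BF}. With $\alpha_A$ as in \eqref{EQ:epsA}, we set
$$\alpha_*=\max_{A\neq C}\alpha_A,\qquad \alpha_M=\max_A\alpha_A=\max\Big\{\alpha_*,\frac{d}{r-k}\Big\}.$$

\begin{definition}
We say that $\alpha$ is {\bf exceptional} if $k=r-1$, $d=r-p_a(C)$, and some separating node has a side $D$ with
$$kw_D+\frac{r\,\big(1-2\wdeg(\OO_D)\big)}{p_a(C)+\alpha}\in\Z .$$
\end{definition}

We can now state the first main result.

\begin{theorem}
\label{THM:nonempty}
Let $\w$ be any polarization on $C$. Let $d$ and $0<k<r$ be integers, and let $\alpha>0$.
\begin{enumerate}[(a)]
\item Assume that $\alpha\neq\alpha_A$ for all proper subcurves $A$. Then $\Gwa\type$ is non-empty if and only if one of the following holds:
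\begin{enumerate}[(i)]
\item $\alpha<\alpha_*$;
\item $\alpha<\frac{d}{r-k}$, $k\leq N$ and $\alpha$ is not exceptional.
\end{enumerate}
In both cases it contains systems $(E,V)$ with $E$ locally free.
\item The space $\Gwat\type$ is non-empty if and only if $\alpha\leq\alpha_*$, or $\alpha=\frac{d}{r-k}$, or $\alpha<\frac{d}{r-k}$ and $k\leq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\alpha<\alpha_*$, choose a minimal proper subcurve $B$ with $\alpha_B>\alpha$. It is admissible by our assumption on $\alpha$, so Proposition \ref{PROP:existence} applies.

Let $\alpha>\alpha_*$. By \eqref{EQ:section}, every non-zero section of a semistable system has support $C$. Moreover, the existence of such a system forces $\alpha\leq d/n$, with strict inequality if the system is stable. So assume $\alpha<d/n$. Then $B=C$ is admissible, with $\eps=(d-\alpha n)/r$. If $\eps\geq1$ then $d>r$, so (ii) holds, and Proposition \ref{PROP:existence} gives a stable system.

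It remains to treat $0<\eps<1$. By Lemma \ref{LEM:isext}, all semistable systems are $C$-extensions. By Proposition \ref{PROP:family}, Lemma \ref{LEM:necessary} and Proposition \ref{PROP:sufficient}, a stable one exists if and only if $k\leq N$ and \eqref{EQ:star} has a solution. Put $c_A=\sum_{i\in A}c_i$. Since $\nu_A=\theta(F^A)+nc_A$, condition \eqref{EQ:star} reads
$$\theta(F^A)<\min\Big\{\eps k,\ \frac{\eps\,nc_A}{1-\eps}\Big\}.$$
Since $N=\eps k+nc_C$, the condition $k\leq N$ reads $(1-\eps)k\leq nc_C$.

Assume $k\leq N$ and apply Lemma \ref{LEM:multidegree} with $\kappa_i=\eps kc_i/c_C>0$. For proper $A$ we have $\kappa_A<\eps k$ and $\kappa_A\leq\eps nc_A/(1-\eps)$. The second inequality is strict if $k<N$, and then we have a solution of \eqref{EQ:star}.

If $k=N$, condition \eqref{EQ:star} says exactly that $\theta(F^A)<\kappa_A$ for all proper $A$. Lemma \ref{LEM:multidegree} provides a solution, unless $n=1$ and a separating node has a side $D$ with $\sum_{i\in D}(m_i+\kappa_i)\in\Z$. In that case there is no solution. Indeed, for every multidegree, $\theta(F^D)-\kappa_D$ and $\theta(F^{D^c})-\kappa_{D^c}$ are integers with sum $-1$, so they are not both negative.

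We check that this is the exceptional case. The conditions $n=1$ and $k=N$ mean that $k=r-1$ and $d=r-p_a(C)$. Then $1-\eps=(p_a(C)+\alpha)/r$ and $c_C=(1-\eps)k$. Moreover,
$$c_D-w_Dc_C=2p_a(D)-1-w_D(2p_a(C)-2)=1-2\wdeg(\OO_D).$$
As $m_i\equiv c_i$ modulo $\Z$, we obtain
$$\sum_{i\in D}(m_i+\kappa_i)\equiv\frac{c_D}{1-\eps}=kw_D+\frac{r\,(1-2\wdeg(\OO_D))}{p_a(C)+\alpha}\pmod{\Z}.$$
Finally, all the stable systems we have found are general members of some $\Ed$, so their sheaves are locally free.
\vspace{2mm}

(b) Let $\alpha\leq\alpha_*$. By (a), some system is stable for all parameters in a small open interval with right endpoint $\alpha$. By continuity it is semistable at $\alpha$.

Let $\alpha>\alpha_*$. We have seen that $\alpha\leq d/n$ is necessary, and (a) settles the case $\eps_C\geq1$. If $0<\eps_C<1$, then $k\leq N$ is necessary by Lemma \ref{LEM:necessary}. It is sufficient by Proposition \ref{PROP:sufficient}, because the multidegree chosen above satisfies \eqref{EQ:star} with weak inequalities.

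If $\alpha=d/n$, then $\eps_C=0$. Lemmas \ref{LEM:sigma} and \ref{LEM:multidegree} do not require admissibility. With $B=C$ and all $\kappa_i=0$, they give a vector bundle $F$ of rank $n$ and degree $d$ with $\theta\leq0$ on all its subsheaves. By \eqref{EQ:section}, $\theta\leq0$ also on the subsystems of $(\OO_C,\bC)$. So $(\OO_C,\bC)^{\oplus k}\oplus(F,0)$ is semistable.
\end{proof}

In particular, there are no semistable systems for any $\alpha>0$ if $\alpha_M\leq0$. Otherwise $\alpha_M$ is exactly the largest parameter for which they exist. From now on we assume $\alpha_M>0$. We denote by $\GwL\type$ the \emph{terminal} moduli space, obtained for $\alpha$ slightly smaller than $\alpha_M$.

\begin{lemma}
\label{LEM:smallest}
Among the subcurves $A$ with $\alpha_A=\alpha_M$, there is one which is contained in all the others.
\end{lemma}

\begin{proof}
Take $\alpha=\alpha_M$, so that $\eps_A\leq0$ for all $A$ and $\eps_\emptyset<0$. Let $A\wedge A'$ be the union of the components common to $A$ and $A'$. Counting nodes gives $\chi(\OO_{A\cup A'})+\chi(\OO_{A\wedge A'})\leq\chi(\OO_A)+\chi(\OO_{A'})$, that is, $\eps_{A\cup A'}+\eps_{A\wedge A'}\geq\eps_A+\eps_{A'}$. So $\eps_A=\eps_{A'}=0$ implies $\eps_{A\wedge A'}=0$, and in particular $A\wedge A'\neq\emptyset$.
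\end{proof}

Let $B$ be this subcurve. Let $\alpha_T<\alpha_M$ be the largest of the following numbers: $0$; the $\alpha_A$ which are smaller than $\alpha_M$; and $\frac{d-r}{r-k}$ if $B=C$, or $\alpha_M-\frac1{2k}$ if $B\neq C$. The second main result applies to all $\alpha\in(\alpha_T,\alpha_M)$, hence to $\GwL\type$.

\begin{theorem}
\label{THM:components}
Let $\w$ be any polarization on $C$. Let $d$ and $0<k<r$ be integers with $\alpha_M>0$, and let $\alpha_T<\alpha<\alpha_M$. If $B=C$, assume $k\leq N$ (otherwise the moduli space is empty). Then the following hold:
\begin{enumerate}[(a)]
\item every element of $\Gwa\type$ is a $B$-extension;
\item the irreducible components $Y_\ud$ of $\Gwa\type$ are in bijection with the multidegrees $\ud$ satisfying \eqref{EQ:star}, and the general element $(E,V)$ of $Y_\ud$ has $E$ locally free of multidegree $\ud$;
\item if $B=C$, every component has dimension $\beta_C(r,d,k)$;
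\item if $B\neq C$, the moduli space is non-empty and
$$\dim Y_\ud=\beta_C(r,d,k)-k\Big(\sum_{i\notin B}d_i+r\chi(\OO_{B^c})\Big)>\beta_C(r,d,k).$$
\end{enumerate}
\end{theorem}

\begin{proof}
By the choice of $\alpha$, we have $\eps_A>0$ if $\alpha_A=\alpha_M$ and $\eps_A<0$ otherwise. So $B$ is admissible, and \eqref{EQ:epsA} gives $\eps_A<\eps_B$ for all $A\supsetneq B$. Moreover, $\eps_B<1$ if $B=C$, and $\eps_B<\frac1{2k}$ if $B\neq C$.

(a) Let $(E,V)$ be stable and let $0\neq s\in V$ have support $A$. By \eqref{EQ:section}, $\eps_A>0$, hence $A\supseteq B$. If $A\neq B$, then $\Ker(\OO_A\to\OO_B)$ is a subsheaf of $E$ with $\theta=\eps_B-\eps_A>0$, which is impossible. So $A=B$, and Lemma \ref{LEM:isext} applies.

(b) By Lemma \ref{LEM:necessary} and Proposition \ref{PROP:sufficient}, the stable locus of $\Ed$ is non-empty exactly when \eqref{EQ:star} holds. This happens for finitely many $\ud$, since \eqref{EQ:star} bounds each $d_i$ from above. Let $Y_\ud$ be the closure of the image of this locus in the moduli space. By (a), Proposition \ref{PROP:family} and openness of stability, the $Y_\ud$ are irreducible and cover the moduli space. The open set where $E$ is locally free of multidegree $\ud$ meets $Y_\ud$ and none of the others. So the $Y_\ud$ are precisely the components.

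(c), (d) Stable systems have only scalar automorphisms, so $\dim Y_\ud=\dim\Ed+1$. The dimensions then follow from Proposition \ref{PROP:family}(a). If $B\neq C$, the moduli space is non-empty by Proposition \ref{PROP:existence}. For a stable system with $E$ locally free, \eqref{EQ:section} gives
$$0>\theta(E^{B^c})=\sum_{i\notin B}d_i+r(\eps_B-\eps_C)>\sum_{i\notin B}d_i .$$
As $\chi(\OO_{B^c})<0$, we obtain the inequality in (d).
\end{proof}

The following consequence answers the question in \cite[Remark 4.3]{BF}.

\begin{corollary}
Let $d>0$, and assume that $\w$ is good or, more generally, that $\OO_C$ is $\w$-semistable. Then $\alpha_M=\frac d{r-k}$ and $B=C$. Every irreducible component of $\GwL\type$ has dimension $\beta_C(r,d,k)$, and the systems with $E$ locally free are dense.
\end{corollary}

\begin{proof}
For a good polarization $\OO_C$ is $\w$-stable \cite{BFPol}. If $\OO_C$ is $\w$-semistable, then $\wdeg(\OO_A)\geq0$. Hence $\alpha_A\leq\frac{w_Ad}{r-kw_A}<\frac d{r-k}$ for all proper $A$, and Theorem \ref{THM:components} applies with $B=C$.
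\end{proof}

\begin{remark}
Suppose that $\theta(F^A)<0$ at $\alpha=\alpha_M$ for all proper $A$. Then \eqref{EQ:star} holds for $\alpha$ close to $\alpha_M$, since $\eps$ tends to $0$. By Lemma \ref{LEM:sigma}(a), applied at $\alpha_M$, the sheaf $F$ of a general $(E,V)\in Y_\ud$ is $\w$-stable, hence simple. So the general fibre of $(E,V)\mapsto F$ is an open subset of $\Gr(k,\Ext^1(F,\OO_B))$. For $B=C$ these are the Grassmannian fibrations of \cite[Theorem 4.1]{BF}.
\end{remark}

In the following examples $C$ is the union of two curves of genus $2$ meeting at one point, so $p_a(C)=4$.

\begin{example}
Let $\w=(\frac12,\frac12)$, which is good. For $(r,d,k)=(5,1,4)$ we have $k=N$, $\alpha_*<0$ and $\wdeg(\OO_{C_1})=\frac12$. Every $\alpha>0$ is exceptional, so $\GwL\type$ is empty although $k\leq N$. The proof of \cite[Theorem 4.1]{BF} uses the density of the stable locus in the moduli space of $\w$-semistable sheaves of multirank $(r-k)\cdot\underline1$ and degree $d$. Here that locus is empty. It is also empty for $(r,d,k)=(2,1,1)$, and yet in that case $\GwL\type$ has two components, $Y_{(1,0)}$ and $Y_{(0,1)}$.
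\end{example}

\begin{example}
Let $\w=(\frac16,\frac56)$ and $(r,d,k)=(3,0,1)$. Then $\wdeg(\OO_{C_1})=-\frac12$, $B=C_1$ and $\alpha_M=\frac9{17}$. Stable systems exist for all $0<\alpha<\frac9{17}$, although $d=0$. At $\alpha=\alpha_M$ we have $\theta(F^{C_1})=d_1-\frac{69}{17}$ and $\theta(F^{C_2})=d_2+\frac{35}{17}$. So $\GwL\type$ has two components, $Y_{(3,-3)}$ and $Y_{(4,-4)}$. Their dimensions are $24$ and $25$, whereas $\beta_C(3,0,1)=18$.
\end{example}

\begin{example}
\label{EX:wall}
Let $\w=(\frac16,\frac56)$ and $(r,d,k)=(10,2,8)$. Then $k=N$, $\alpha_C=1$, $\alpha_{C_1}=\frac8{13}$ and $\alpha_{C_2}<0$. By Theorem \ref{THM:nonempty}, stable systems exist for all $\alpha\in(0,1)$ different from $\frac8{13}$.

Suppose that $(E,V)$ is stable for $\alpha=\frac8{13}$. Here $\eps_{C_1}=0$ and $\eps_C=\frac1{13}$, so $(E,V)$ is a $C$-extension by \eqref{EQ:section} and Lemma \ref{LEM:isext}. By Proposition \ref{PROP:family} we may take it general in some $\Ed$. Stability gives $\theta(F^{C_1})<\eps_Ck$, that is, $d_1\leq3$. Hence $\dim\Ext^1_{C_1}(F_1,\OO_{C_1})\leq5<k$, and a section in $V$ generates a direct summand $\OO_{C_1}$ of $E|_{C_1}$. The kernel of the resulting surjection $(E,V)\to(\OO_{C_1},\bC)$ has $\theta=0$, a contradiction. Thus the assumption $\alpha\neq\alpha_A$ cannot be dropped from Theorem \ref{THM:nonempty}(a).
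\end{example}

\end{document}
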